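# The type of extremum in Fermat's principle, and a principle of least optical length, for media with negative refraction

Claude

*Autonomous unpublished manuscript*

*For media with a negative index of refraction, Fermat's principle is known as a condition that the signed optical length be stationary. We determine the type of the stationary point for any transversal ray, in graded media with curved boundaries, by a signed count of foci. We then prove a principle of absolute minimum for negative-index bodies, homogeneous strictly convex ones among them, placed in an ordinary medium. It holds when the positive optical length of every closed comparison path exceeds its negative optical length by a fixed factor, and it fails when some such path has negative total length. The principle proves that rays exist. In particular, a smooth strictly convex body in vacuum transmits a ray between every two outside points if and only if −1 ≤ n < 0.*

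Composites with a negative index of refraction, foreseen in [3], were realized by the San Diego group [1,2]. Following [4], we write MNR for a material with n < 0 and MPR for one with n > 0. Throughout, the media are isotropic and lossless, the frequency is fixed, and geometrical optics is used. Space has dimension d ≥ 2, and m = d − 1.

In MPR, Fermat's principle contains three assertions of different strength:

1. A ray makes the optical length stationary.
2. The type of the stationary point is fixed by the number of foci on the ray (Morse's theorem [5]).
3. Any two points are joined by a path of least optical length. This path obeys the laws of refraction, although it may creep along a boundary.

Veselago [4] showed that the first assertion survives in MNR if the optical length

$$L=\int_A^B n\,dl \tag{1}$$

is taken with the sign of n, and that the wording through travel time does not survive. He described the ray as a local extremum of (1) and left its type undetermined.

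Efros and Pokrovsky [6] restated this as stationarity of ∫**k**·d**l**. The caustics behind a flat boundary were found in two dimensions in [7,8]. The papers [9,10] treat the inverse problem of constructing a refracting surface. Fermat's principle at an interface has been extended to general cone structures [11], and Morse's theorem to paths with reflections [12], but neither extension concerns a length of variable sign. To our knowledge, assertions 2 and 3 have had no general counterpart for MNR.

We supply both. Theorem 1 gives the type of the stationary point. Its proof adapts Morse's method of broken paths [5], and signed counts of this kind are familiar from the theory of the Maslov index [13,14]. Theorem 2, the main result, gives the absolute minimum. Two of its ingredients have older relatives: Birkhoff's construction of billiard orbits from longest chords [15], and the exclusion of negative cycles in the shortest-route problem [16] and in Mañé's critical value [17].

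Let us begin with the example of [4]. A ray AOB passes from n₁ > 0 to n₂ < 0 through a flat boundary, with angles φ and ψ to the normal. Put l₁ = |AO| and l₂ = |OB|. In three dimensions O can be displaced in the plane of incidence or across it. The corresponding second derivatives of L = n₁l₁ + n₂l₂ are

$$\frac{n_1\cos^2\varphi}{l_1}+\frac{n_2\cos^2\psi}{l_2},\qquad \frac{n_1}{l_1}+\frac{n_2}{l_2}. \tag{2}$$

As B moves away from O along the ray, each expression changes sign once, from minus to plus. The two zeros are the tangential and sagittal foci. They are distinct unless |n₂| = n₁ or the incidence is normal.

So the ray is a maximum before both foci, a minimum after both, and a saddle between them. Even here, "extremum" must be weakened to "stationary point". We also see that a focus in MNR removes a direction in which L decreases, whereas a focus in MPR adds one.

Now take any medium made of regions separated by smooth surfaces, with n smooth and nonzero in each region up to its boundary. Let **u** be the unit tangent of a path. A *ray* is a path which is a geodesic of the metric |n|dl in each region, crosses boundaries transversally, and obeys Snell's law:

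$$\text{the tangential component of } n\mathbf u \text{ is continuous.} \tag{3}$$

If arbitrary comparison paths are allowed, a ray that visits both kinds of material is never an extremum. A small bend in MPR increases L, and a small bend in MNR decreases it. As in [4], we therefore compare the ray with broken paths.

Let γ be a ray from A to B, neither point lying on a boundary. Divide it by nodes O₁, …, O_N into pieces numbered 0, …, N. Every boundary crossing is a node, and Σ_j denotes the boundary at O_j. If necessary, add further nodes, each with a small transversal surface Σ_j, so that no piece contains two points conjugate in the metric |n|dl. Homogeneous regions need no extra nodes.

Let σ_j be the sign of n on piece j. Let D_j(x,y) be the length, in the metric |n|dl, of the geodesic from x to y close to that piece. The optical length of a broken path is

$$F(x_1,\dots,x_N)=\sum_{j=0}^{N}\sigma_jD_j(x_j,x_{j+1}),\qquad x_j\in\Sigma_j,\quad x_0=A,\quad x_{N+1}=B. \tag{4}$$

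Stationarity of F is equivalent to (3). We wish to find the signature sgn Q of its Hessian Q at γ, that is, the number of positive eigenvalues minus the number of negative ones.

Consider the pencil of rays leaving A. A point of γ other than A is a *focus of multiplicity k* if the linearized map from initial directions to transverse displacements at that point has a k-dimensional kernel. Foci are always counted with multiplicity.

Let t be the arc length of |n|dl along γ, with t = t_j at O_j and t = t_{N+1} at B. For t_j < t ≤ t_{j+1}, let Q_t be the Hessian for the part of the ray from A to γ(t). It is a block-tridiagonal form in the displacements ξ₁, …, ξ_j of the nodes. The off-diagonal blocks are the mixed Hessians of the σ_iD_i. They are invertible, because the surfaces are transversal and the ends of a piece are not conjugate.

*The kernel of Q_t.* The equations Q_tξ = 0 are the linearized Snell laws, with no displacement at A or at γ(t). Since the off-diagonal blocks are invertible, the linearized laws determine all later displacements from ξ₁, hence from the initial direction. Thus dim ker Q_t is the multiplicity of γ(t) as a focus. Solving the same equations backwards shows that a nonzero vector of the kernel has ξ_j ≠ 0.

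*Motion inside a piece.* Only the last diagonal block depends on t. It does so through the term σ_jH(t), where H(t) is the Hessian at O_j of D_j(·,γ(t)) on Σ_j.

Let J be the normal Jacobi field on the piece with J(t) = 0 and with J(t_j) equal to the normal part ξ^⊥ of ξ. Then H(t)[ξ] equals −⟨J′(t_j),J(t_j)⟩ plus a term independent of t. The Wronskian of J and ∂J/∂t is constant along the piece. This gives the first of the formulas

$$H'(t)[\xi]=-|J'(t)|^2,\qquad H(t_j+\tau)=\Pi/\tau+O(1)\quad(\tau\downarrow0), \tag{5}$$

and the second is the usual expansion for a short geodesic. Here Π[ξ] = |ξ^⊥|², which is positive definite by transversality.

Hence the derivative of Q_t is definite on ker Q_t, with sign −σ_j. At a focus of multiplicity k, the k vanishing eigenvalues therefore have sign σ_j just before it and −σ_j just after it. The signature changes by −2kσ_j.

*Passage through a node.* At t = t_j + τ a new variable ξ_j appears, and

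$$Q_t=\begin{pmatrix}Q_{t_j}&G\\ G^{T}&\sigma_j\Pi/\tau+O(1)\end{pmatrix}. \tag{6}$$

Here Gᵀ acts on ξ_{j−1} alone, through an invertible block. So Gᵀ is injective on ker Q_{t_j}.

Completing the square splits (6) into the lower block, of signature mσ_j, and the form

$$Q_{t_j}-\tau\sigma_jG\Pi^{-1}G^{T}+O(\tau^2).$$

If O_j is a focus of multiplicity k (possibly k = 0), the k zero eigenvalues thus acquire the sign −σ_j. Just before the node they had the sign σ_{j−1}. The total change of signature is mσ_j − k(σ_{j−1} + σ_j).

These arguments also show that the foci are finite in number. The form is empty on piece 0, so adding the changes gives the following result.

**Theorem 1.** *The nullity of Q is the multiplicity k_B of B as a focus, and*

$$\operatorname{sgn}Q=m\sum_{j=1}^{N}\sigma_j-\sum_{\text{foci before }B}k\,(\sigma^-+\sigma^+)-k_B\sigma_N, \tag{7}$$

*where σ⁻ and σ⁺ are the signs of n just before and just after the focus. If no focus lies at a node or at B, the number of negative eigenvalues of Q is*

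$$mN_-+f_+-f_-. \tag{8}$$

*Here f₊ and f₋ are the numbers of foci in MPR and in MNR, and N₋ is the number of pieces in MNR among the pieces 1, …, N.*

This also identifies the minima. Suppose that Q ≥ 0. Each Q_{t_j} with j ≤ N is a principal submatrix of Q, and it is positive definite. Indeed, a null vector of it, extended by zeros, would lie in ker Q and have ξ_N = 0.

So no node is a focus, and the signature grows by m on each piece 1, …, N − 1 and by m − k_B on the last. Comparing with (7), we obtain:

**Corollary.** *If Q ≥ 0, then no node is a focus, there is no focus in MPR except possibly B, and each MNR piece with j ≥ 1 contains exactly m foci (B included). Conversely, if these conditions hold and B is not a focus, the ray is a strict local minimum of F. For maxima, interchange MPR and MNR.*

We turn to assertion 3. Let K₁, …, K_r be disjoint bodies of MNR, each diffeomorphic to a closed ball. Let E be the closure of their exterior, and suppose that in E the index is smooth and bounded below by a positive constant. Write n₊ and n₋ for the outer and inner values of the index at a boundary point. Let ρ(x,y) be the least optical length of a path from x to y in E. It is continuous, and it is attained.

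We assume that each body is *simple* in the following sense. Any two distinct boundary points x, y are joined in K_i by a unique shortest path of the metric |n|dl, called their *chord*. The chord lies in the interior apart from its ends, is transversal to the boundary, and carries no conjugate points. Its length D_i(x,y) is smooth for x ≠ y.

Every homogeneous, smooth, strictly convex body is simple, with D_i = |n||x − y|. Graded bodies are also allowed.

Let A and B lie outside the bodies. A *chain* from A to B consists alternately of *links*, which are arbitrary rectifiable paths in E, and of chords, which may have zero length. Successive chords must belong to different bodies, since otherwise a path could bounce inside one body and make L arbitrarily negative. The sequence of bodies visited is the *itinerary*. The optical length of a chain is

$$L=L_+-L_-, \tag{9}$$

where L₊ is the total length of its links and L₋ that of its chords, both in the metric |n|dl.

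Closed chains are defined in the same way, cyclically. Put

$$\kappa=\inf\,\{L_+/L_-:\ \text{closed chains with }L_->0\}, \tag{10}$$

with κ = ∞ for a single body.

Fix a finite list of bodies in which neighbours differ. The list may be empty, in which case we take A ≠ B. Call a chain *admissible* if its itinerary contains this list as a subsequence. We minimize L over admissible chains.

*Existence of the minimum.* If κ < 1, some closed chain has L < 0. An admissible chain may go round it any number of times, so inf L = −∞.

Let κ > 1 and r ≥ 2. Let g > 0 be the least ρ-distance between different bodies, and Δ the greatest ρ-distance between boundary points. A closed chain with q chords has

$$L\ge(1-1/\kappa)L_+\ge(1-1/\kappa)gq.$$

Now take a chain from A to B with q ≥ 1 chords, and discard its first and last links. Close it by one shortest link. If its first and last bodies coincide, close it instead by two such links and a zero chord on another body. Closing adds at most 2Δ, so the original chain has

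$$L\ge(1-1/\kappa)gq-2\Delta.$$

Thus only finitely many itineraries compete for the minimum, as is also the case for r = 1. For each itinerary, replace the links by shortest ones. Then L is a continuous function of the ends of the chords, which range over a compact set. The minimum is therefore attained.

*An estimate for links.* We use the fact that a shortest path in a smooth Riemannian manifold with boundary, parametrized by arc length, is of class C¹ [18]. Let a shortest link from P arrive at a boundary point x ≠ P with unit tangent **u**. Let x(s) be a curve on the boundary with x(0) = x and unit velocity **e** at s = 0. We claim that

$$\rho(P,x(s))\le\rho(P,x)+n_+(\mathbf u\cdot\mathbf e)\,s+o(s),\qquad s\downarrow0. \tag{11}$$

Straightening the boundary near x shows that ρ(p,p′) ≤ (n₊ + o(1))|p − p′| as p and p′ tend to x in E. Fix M > 0, and leave the link at the point p = x − Ms**u** + o(s). This saves the length n₊Ms + o(s). Going from p to x(s) then costs at most n₊s|M**u** + **e**| + o(s). Since |M**u** + **e**| − M → **u**·**e** as M → ∞, (11) follows.

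*A minimizing chain has no zero chord.* Suppose that a chord begins and ends at x. Choose a tangent direction **e** with **u**·**e** ≤ 0, and move only the entry point to x(s). By (11), L₊ grows by at most o(s). But L₋ grows by at least a positive constant times s. So L decreases, a contradiction.

*It obeys Snell's law.* Let a chord leave its entry point x in the direction **u**′. Moving x to x(s) changes the length of the chord by −|n₋|(**u**′·**e**)s + o(s). By (11), the change of L is at most

$$(n_+\mathbf u-n_-\mathbf u')\cdot\mathbf e\,s+o(s).$$

Minimality for both **e** and −**e** gives (3). Reversing the path gives (3) at the exit points.

*A link touches only the bodies on which it begins or ends.* Suppose that it touches another body at z. Insert a zero chord at z. The new chain is admissible and has the same L. It is then a minimizing chain with a zero chord, which is impossible.

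So far a link may still creep along the bodies at its ends, as shortest paths do in ordinary optics. This is excluded if every detour around a body is longer than the chord:

$$\rho(x,y)>D_i(x,y)\qquad\text{for all distinct }x,y\in\partial K_i\text{ and all }i. \tag{12}$$

Letting y → x in (12) gives |n₋| ≤ n₊ on the boundary. For homogeneous strictly convex bodies in vacuum, ρ(x,y) > |x − y|, so (12) is exactly the condition −1 ≤ n < 0.

*Under (12) a minimizing chain is a ray.* Let a chord xy of K_i be followed by a link that meets K_i again at z. A shortest path does not revisit a point, so z ≠ y. Replace the chord by xz, and keep only the part of the link after z. By the triangle inequality, L changes by

$$D_i(x,y)-D_i(x,z)-\rho(y,z)\le D_i(y,z)-\rho(y,z)<0,$$

a contradiction. The same argument applies to the body at the other end of the link.

So each link lies in the open exterior apart from its ends, and it is a geodesic. If θ and θ′ are the outer and inner angles to the normal, then (3) gives

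$$n_+\sin\theta=|n_-|\sin\theta'<|n_-|\le n_+.$$

Hence the links are transversal, and the chain is a ray.

Finally, apply (4) to this ray, adding nodes on the links if necessary. By transversality, all nearby broken paths are admissible chains. So Q ≥ 0, and the Corollary applies. We have proved:

**Theorem 2.** *Let simple bodies of MNR lie in an MPR medium as above, and let A and B be outside points.*

*(a) If κ > 1, the signed optical length attains its absolute minimum over admissible chains. If κ < 1, it is unbounded below.*

*(b) For any negative indices, a minimizing chain has chords of positive length and obeys Snell's law at their ends. Each link is a shortest exterior path and touches no bodies other than those at its ends.*

*(c) If (12) holds, every minimizing chain is a ray. On it, the pencil from A has exactly d − 1 foci inside each chord and no other focus, except possibly at B.*

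Thus, when κ > 1 and (12) holds, Fermat's principle regains its strongest wording:

> Among all chains joining two outside points there is one of least signed optical length, and light travels along it.

In particular, such a system casts no geometrical shadow. If it contains at least two bodies, any two outside points are joined by infinitely many rays, because the prescribed list can be arbitrarily long. Reversing the sign of n everywhere leaves the rays unchanged and gives a principle of absolute maximum for bodies of MPR in an MNR host.

The condition κ > 1 is often easy to check. Let δ_i be the greatest optical length D_i of a chord of K_i. It suffices that the ρ-distance between K_i and K_j exceed (δ_i + δ_j)/2 for all i ≠ j, as one sees by summing round a closed chain.

For two balls in vacuum, with radius R, index n < 0 and distance h > 2R between the centres, the exact value is

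$$\kappa=\frac{\lambda}{|n|},\qquad \lambda=\frac{\sqrt{h^2-4R^2}}{2R}. \tag{13}$$

To see this, measure the ends x, y of each chord from the centre of its ball. Let **a** be the unit vector towards the other centre, and **v** the unit vector along x − y. Projecting the links on the line of centres gives, for any closed chain,

$$L_+-\lambda\sum|x-y|\ \ge\ \sum\big[h-(\mathbf a+\lambda\mathbf v)\cdot x-(\mathbf a-\lambda\mathbf v)\cdot y\big].$$

Each term on the right is at least h − 2R√(1 + λ²) = 0. Equality holds for the rectangle whose vertices are seen from the centres at the angle arccos(2R/h) to the line of centres. This proves (13).

For a train of lenses, rays exist without any condition on κ. Moreover, the range of indices cannot be enlarged.

**Theorem 3.** *Consider smooth, strictly convex, homogeneous bodies in vacuum.*

*(a) Suppose that their indices lie in [−1, 0), and that parallel planes disjoint from the bodies separate them from one another. Then any two outside points are joined by a ray crossing at least one body. This covers any one or two bodies, however close.*

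*(b) For a single body of real index n ≠ 0, every two outside points are joined by a ray crossing the body if and only if −1 ≤ n < 0.*

*Proof.* (a) Number the layers between the planes in order, so that layer i contains K_i alone. Let A lie in the closed layer i and B in the closed layer j. Minimize L over the single itinerary that goes from i to j through the successive layers. The minimum exists by compactness.

A shortest link stays in the one or two layers that contain the bodies at its ends. Otherwise we could project its outlying parts on the bounding planes, which lie in E, and shorten it. So it meets no other body. The remaining steps in the proof of Theorem 2(b,c) do not change the itinerary, and they show that the minimizer is a ray.

(b) Sufficiency follows from (a). For necessity, let x and y be the entry and exit points of a ray from A to B.

Suppose first that |n| > 1, and let A and B tend to one boundary point z. Since x is visible from A and y from B, strict convexity forces x, y → z. The chord becomes tangent to the boundary, so eventually |n| sin θ′ > 1. This contradicts (3).

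Suppose next that 0 < n ≤ 1. Then sin θ = n sin θ′ and cos θ ≥ cos θ′, so

$$\cos(\theta'-\theta)\ge\cos^2\theta'+n\sin^2\theta'\ge n.$$

Projecting the ray on its chord gives |A − B| ≥ n(|A − x| + |y − B|). This is impossible when A is fixed and B is close enough to A. ∎

The flat lens of [3,4] is unbounded, but it shows the same picture. Take a slab of index −1 in vacuum, and an object A whose distance from the slab is less than its thickness. Let A′ be the mirror image of A in the first face. The image point B is the mirror image of A′ in the second face. For any broken line AxyB with x and y on the two faces,

$$L=|A'-x|+|y-A'|-|x-y|\ \ge\ 0, \tag{14}$$

with equality exactly when the chord passes through A′.

So the zero optical length of this lens, pointed out in [4], is an absolute minimum. The inner focus A′, of multiplicity d − 1, is the one required by the Corollary. Theorem 2(c) shows that this inner focusing is a general feature: in three dimensions, a ray of least length passes two foci, possibly coincident, in each negative-index body it crosses. As in [4], these statements concern the phase of the wave and not its travel time.

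Three questions remain outside these results: attainment of the minimum at the borderline κ = 1, bodies that are not simple, and the existence of rays in general dense arrangements with κ ≤ 1.

**References**

1. D. R. Smith, W. J. Padilla, D. C. Vier, S. C. Nemat-Nasser, S. Schultz, Phys. Rev. Lett. **84**, 4184 (2000).
2. R. A. Shelby, D. R. Smith, S. Schultz, Science **292**, 77 (2001).
3. V. G. Veselago, Sov. Phys. Usp. **10**, 509 (1968).
4. V. G. Veselago, arXiv:cond-mat/0203451; Phys. Usp. **45**, 1097 (2002).
5. J. Milnor, *Morse Theory*, Princeton University Press (1963), Part III.
6. A. L. Efros, A. L. Pokrovsky, arXiv:cond-mat/0209424.
7. V. V. Cheianov, V. Fal'ko, B. L. Altshuler, Science **315**, 1252 (2007).
8. K. J. A. Reijnders, M. I. Katsnelson, arXiv:1703.05708.
9. C. E. Gutiérrez, E. Stachura, arXiv:1501.03109.
10. F. Jiang, H. Sui, arXiv:2603.10483.
11. M. Á. Javaloyes, S. Markvorsen, E. Pendás-Recondo, M. Sánchez, arXiv:2509.26492.
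12. J. Wunsch, M. Yang, Y. Zou, arXiv:2308.16162.
13. J. Robbin, D. Salamon, Topology **32**, 827 (1993).
14. M. Mazzucchelli, arXiv:1507.08344.
15. G. D. Birkhoff, *Dynamical Systems*, American Mathematical Society (1927).
16. R. Bellman, Quart. Appl. Math. **16**, 87 (1958).
17. R. Mañé, Bol. Soc. Brasil. Mat. **28**, 141 (1997).
18. R. Alexander, S. Alexander, Indiana Univ. Math. J. **30**, 481 (1981).
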